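\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\def\R{\mathbb R}
\def\eb{\varepsilon}
\def\de{\delta_\eb}
\def\Dt{\partial_t}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\K{\mathcal K}
\def\LL{\mathcal L}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\D{\mathcal D}
\def\I{\mathcal I}
\def\T{\mathrm T_\eb}
\def\RR{\mathrm R_\eb}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Order-sharp homogenisation of attractors]{Order-sharp homogenisation of global attractors for damped semi-linear wave equations with generic forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B27, 35B41, 35L71, 37D15}
\keywords{damped wave equation, global attractor, homogenisation, error estimates, generic transversality}

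\begin{abstract}
We compare the global attractor $\A^\eb$ of the equation $\Dt^2u+\gamma\Dt u-\di(a(\frac x\eb)\nabla u)+f(u)=g$ in a bounded domain of $\R^3$ with the homogenised attractor $\A^0$. Cooper and Savostianov bounded the one-sided distance from $\A^\eb$ to $\A^0$ by $C\eb^\varkappa$, with some $\varkappa<1$, for generic $g$. For every admissible analytic $f$ and an open dense set of forces, we prove that the symmetric Hausdorff distance in $L^2\times H^{-1}$ is at most $C\eb$. This order is exact unless the cell problem is trivial. In the energy space, with the first-order corrector, we obtain the elliptic rate $\sqrt\eb$. The main step is to show that the Morse--Smale property is generic with respect to the force alone. For $f\in C^2$ the same rates hold under the Morse--Smale property, and a symmetric H\"older estimate holds for generic $g$.
\end{abstract}
\maketitle

\section*{Introduction}
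Let $\Omega\subset\R^3$ be a bounded smooth domain and $\gamma>0$. We study the problem
\begin{equation}\label{eq}
\Dt^2u+\gamma\Dt u+A_\eb u+f(u)=g(x),\qquad u|_{\partial\Omega}=0.
\end{equation}
For $\eb\in(0,1]$ the operator $A_\eb=-\di(a(\frac x\eb)\nabla)$ has periodic coefficients, and $A_0=-\di(a^h\nabla)$ is its homogenised limit. The problem has a global attractor $\A^\eb$ in $\E=H^1_0(\Omega)\times L^2(\Omega)$. The natural measure of the homogenisation error is
\[
\de:=\|A_\eb^{-1}-A_0^{-1}\|_{\LL(L^2(\Omega))}\le C\eb .
\]

Cooper and Savostianov \cite[Theorems 4.3 and 5.3]{CS} proved that, if $\A^0$ attracts exponentially, then
\begin{equation}\label{old}
\dist_{\E^{-1}}(\A^\eb,\A^0)\le C\de^{\varkappa},\qquad \dist_\E(\A^\eb,\T\A^0)\le C\sqrt\eb^{\,\varkappa}
\end{equation}
for some $\varkappa\in(0,1)$. Here $\E^{-1}=L^2(\Omega)\times H^{-1}(\Omega)$ and $\T$ is the first-order corrector. Their assumption holds for an open dense set of forces. They left open whether \eqref{old} holds in the symmetric distance $\dist^s$.

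The loss of a power is typical of arguments that balance exponential attraction against the divergence of trajectories \cite{BV}. For Morse--Smale systems with an inertial manifold it can be avoided by shadowing, see Arrieta and Santamar\'ia \cite{AS}. Without inertial manifolds, Arrieta, Carvalho and Takaessu \cite{ACT} obtain Lipschitz shadowing inside the attractor, H\"older shadowing near it, and H\"older estimates between attractors with any exponent below one.

The Morse--Smale property is known to be generic when one may perturb a non-linearity $f(x,u)$. This is due to Brunovsk\'y and Pol\'a\v cik \cite{BP} for parabolic equations and to Brunovsk\'y and Raugel \cite{BR} for damped wave equations; see also \cite{Jo}. Such perturbations leave the class \eqref{eq}, and in the parabolic case perturbations of $f(u)$ alone are not enough \cite{Po}. We know of no earlier result on generic transversality with respect to $g$.

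Our main result removes the exponent $\varkappa$ from \eqref{old} and makes the distance symmetric, with genericity still understood in terms of $g$ only. The standing assumptions \eqref{H1} and the correctors $\T$, $\RR$ are given in Section \ref{s.pre}.

\begin{main}
Assume \eqref{H1} and let $f$ be real analytic. There is an open dense set $\mathcal O\subset L^2(\Omega)$ such that, for each $g\in\mathcal O$ and all $\eb\in(0,1]$,
\[
\dist^s_{\E^{-1}}(\A^\eb,\A^0)\le C\de,\qquad
\dist^s_{\E}(\A^\eb,\T\A^0)\le C\sqrt\eb,\qquad
\dist^s_{\E}(\A^\eb,\RR\A^0)\le C\de,
\]
with $C$ independent of $\eb$. If the solutions of the cell problem are not all zero, then
\[
c\,\eb\le\dist^s_{\E^{-1}}(\A^\eb,\A^0)\le C\eb
\]
for some $c>0$ and all small $\eb$.
\end{main}

This covers, for instance, $f(u)=u^3-\lambda u$. The theorem follows from Theorems \ref{th.sharp}, \ref{th.gen} and \ref{th.low}, after removing $g=0$ from $\mathcal O$. Analyticity is needed only for Theorem \ref{th.gen}, which states that the Morse--Smale property is generic in $g$. We do not know whether that theorem holds for all $f\in C^2$. For such $f$ and generic $g$ we prove symmetric estimates with a H\"older exponent (Theorem \ref{th.hol}), which answers the question from \cite{CS}.

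We briefly describe the method. The groups generated by the linear part of \eqref{eq} do not converge in operator norm, but its Green operators on the whole time axis do. Complete trajectories can therefore be compared by an open mapping theorem, once the linearisation is known to be uniformly surjective. The connection between such surjectivity, transversality and Lipschitz shadowing is familiar in finite dimensions \cite{PT}.

For genericity, the usual Sard--Smale argument would require $\int_\R\psi\,dt\ne0$ for each non-zero bounded solution $\psi$ of the adjoint linearised equation along a trajectory $u$. There is no evident reason for this to hold. We assume instead that such solutions persist for a non-meagre set of forces, and differentiate the identity $\int\psi\,dt=0$ repeatedly along rapidly oscillating forces. This yields $\int Q(u)\psi\,dt=0$ for a large algebra of functions $Q$. A contradiction then comes from analyticity in time and the irrationality of ratios of exponents at an equilibrium. This last idea is due to Brunovsk\'y and Raugel \cite{BR}.

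The article is organised as follows. Section \ref{s.pre} contains the assumptions and known results. Section \ref{s.traj} gives estimates for complete trajectories. The sharp rates are proved in Section \ref{s.sharp} and the H\"older estimates in Section \ref{s.hol}. Section \ref{s.gen} is devoted to genericity and Section \ref{s.low} to the lower bound. Two auxiliary results are proved in the appendices.

\section*{Notations}
The norm of $L^2(\Omega)$ is $\|\cdot\|$, and $\xi_u=(u,\Dt u)$. We write $\dist_E(B_1,B_2)=\sup_{b\in B_1}\inf_{b'\in B_2}\|b-b'\|_E$, and $\dist^s_E$ for the larger of the two one-sided distances. The norm of $\E$ is extended to $H^1\times L^2$. We set
\[
X=L^\infty(\R;L^2(\Omega)),\qquad X^k=W^{k,\infty}(\R;L^2(\Omega)),\qquad \|w\|_*=\sup_t\|\xi_w(t)\|_{\E^{-1}}.
\]
Constants may depend on $\Omega,\gamma,a,f,g$, but never on $\eb$ or on the trajectory considered.

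\section{Preliminaries}\label{s.pre}
Our standing assumptions are those of \cite{CS}:
\begin{equation}\label{H1}\tag{H1}
\left\{\begin{aligned}
&a\text{ is measurable, symmetric and $\mathbb Z^3$-periodic},\quad \nu I\le a\le\nu^{-1}I,\quad\nu>0;\\
&g\in L^2(\Omega),\qquad f\in C^2(\R),\qquad f(0)=0;\\
&f(s)s\ge-K_1,\qquad f'(s)\ge-K_2,\qquad|f''(s)|\le K_3(1+|s|).
\end{aligned}\right.
\end{equation}
Let $N_i$ be the periodic mean-zero solution of the cell problem $\di(a(\nabla N_i+\mathbf e_i))=0$. Then $a^h\mathbf e_i=\langle a(\nabla N_i+\mathbf e_i)\rangle$, where $\langle\cdot\rangle$ is the mean over a period. The correctors are
\[
\mathcal T_\eb w=w+\eb\sum_iN_i(\tfrac x\eb)\partial_{x_i}w,\qquad
\T\xi=(\mathcal T_\eb\xi^1,\xi^2),\qquad \RR\xi=(A_\eb^{-1}A_0\xi^1,\xi^2).
\]
The operator $\RR$ is a variant of the preparation of initial data used in \cite{CS}. By the De Giorgi--Nash--Moser theorem, $N_i\in L^\infty$ and, for some $\alpha\in(0,1)$,
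\begin{equation}\label{dg}
\|w\|_{C^\alpha(\overline\Omega)}\le C\|A_\eb w\|,\qquad w\in D(A_\eb).
\end{equation}
We use the following known results.

\begin{theorem}[{\cite{ZP}; see \cite[Theorems 4.1 and 5.1]{CS}}]\label{th.ell}
One has $\de\le C\eb$ and $\|A_\eb^{-1}h-\mathcal T_\eb A_0^{-1}h\|_{H^1}\le C\sqrt\eb\|h\|$ for all $h\in L^2(\Omega)$.
\end{theorem}

Let $\K^\eb$ be the set of energy solutions of \eqref{eq} that are defined and bounded in $\E$ on the whole line.

\begin{theorem}[{\cite[Sections 1 and 2]{CS}}]\label{th.cs}
Assume \eqref{H1}. For $\eb\in[0,1]$, problem \eqref{eq} generates a dissipative semi-group in $\E$ with global attractor $\A^\eb=\{\xi_u(0):u\in\K^\eb\}$. There is $M$, uniform for bounded sets of $g$, such that every $u\in\K^\eb$ satisfies
\[
\sup_{t,x}|u|+\|A_\eb u\|_X+\int_\R\|\Dt u\|^2dt\le M.
\]
\end{theorem}

We consider two conditions on the homogenised problem. The first is hyperbolicity:
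\begin{equation}\label{H2}\tag{H2}
A_0+f'(e)\text{ is invertible for every equilibrium $e\in\K^0$.}
\end{equation}
It holds for an open dense set of $g$. Under \eqref{H2} there are finitely many equilibria, and each $u\in\K^0$ converges exponentially in $\E$ to equilibria $e_\pm$ as $t\to\pm\infty$ \cite{BV}. By the energy identity, $e_+\ne e_-$ unless $u$ is constant. The second condition is
\begin{equation}\label{H3}\tag{H3}
\text{if $u\in\K^0$, $\psi\in X$ and }\ \Dt^2\psi-\gamma\Dt\psi+A_0\psi+f'(u)\psi=0\ \text{ on $\R$, then $\psi=0$.}
\end{equation}
For constant $u$ this is \eqref{H2}. For heteroclinic $u$ it is the usual analytic form of transversality of the stable and unstable manifolds \cite{BR}. Thus \eqref{H3} expresses the Morse--Smale property, and we use that property only in this form.

\section{Estimates for complete trajectories}\label{s.traj}
For $F\in L^\infty(\R;H^{-1})$, let $G_\eb F$ be the unique solution in $X$ of $\Dt^2w+\gamma\Dt w+A_\eb w=F$. The operator $G_\eb$ is a convolution in time with a function of $A_\eb$. The $A_\eb$ are uniformly positive, and $D(A_\eb^{1/2})=H^1_0$ with uniformly equivalent norms. Hence, for some $\sigma>0$,
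\begin{equation}\label{G1}
\|\xi_{G_\eb F}(t)\|_\E\le C\!\int_{-\infty}^t\!e^{-\sigma(t-s)}\|F(s)\|\,ds,\qquad
\|\xi_{G_\eb F}(t)\|_{\E^{-1}}\le C\!\int_{-\infty}^t\!e^{-\sigma(t-s)}\|F(s)\|_{H^{-1}}ds.
\end{equation}
Since $G_\eb$ commutes with $\Dt$, it maps $X^k$ into $X^{k+1}$, and the equation gives
\begin{equation}\label{G2}
\|A_\eb G_\eb F\|_{X^k}\le C\|F\|_{X^{k+1}}.
\end{equation}
The weights $w_s(t)=e^{-\mu|t-s|}$, $0<\mu\le\sigma/2$, satisfy $|w_s(t)-w_s(t')|\le(e^{\mu|t-t'|}-1)w_s(t')$. Therefore
\begin{equation}\label{comm}
\|w_sG_\eb F-G_\eb(w_sF)\|_X\le C\mu\|w_sF\|_X.
\end{equation}
The Green operator $G^*$ of $\Dt^2-\gamma\Dt+A_0$ satisfies the same estimates with time reversed.

The first inequality below is a version of \cite[Theorem 4.2]{CS} on the whole line. The last one is the norm convergence mentioned in the introduction.

\begin{lem}\label{le.D}
The difference $D_\eb=G_\eb-G_0$ satisfies
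\[
\|D_\eb F\|_*\le C\de\|F\|_{X^2},\qquad\|D_\eb F\|_*\le C\de^{1/2}\|F\|_{X^1},\qquad\|D_\eb F\|_X\le C\de^{1/3}\|F\|_X.
\]
\end{lem}
\begin{proof}
Let $w=G_\eb F$ and $z=(A_\eb^{-1}-A_0^{-1})A_\eb w$. By \eqref{G2}, $\|z\|_{X^1}\le C\de\|F\|_{X^2}$. We have $(\Dt^2+\gamma\Dt+A_0)w=F+A_0z$, so $D_\eb F=A_0G_0z$. By \eqref{G1} and \eqref{G2}, $\|A_0G_0z\|_*\le C\|z\|_{X^1}$. This proves the first inequality.

Let $F_\eta$ be a mollification of $F$ in time at scale $\eta$. By \eqref{G1},
\[
\|D_\eb(F-F_\eta)\|_*\le C\eta\|F\|_{X^1},\qquad\|D_\eb(F-F_\eta)\|_X\le C\eta\|D_\eb F\|_{X^1}\le C\eta\|F\|_X.
\]
Apply the first inequality to $F_\eta$, and take $\eta=\de^{1/2}$ and $\eta=\de^{1/3}$ respectively.
\end{proof}

Let $\tilde f$ be a compactly supported function, of the same class $C^2$ or $C^3$ as $f$, that equals $f$ on $[-M-1,M+1]$. Define
\[
\Phi_\eb(u)=u-G_\eb(g-\tilde f(u)),\qquad u\in X.
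\]
This map vanishes on $\K^\eb$. We put $p=1$ if $f\in C^3$, and $p=\frac12$ otherwise.

\begin{lem}\label{le.reg}
Let $u\in X$ and $\Phi_\eb(u)=0$ on $I=(-\infty,t_0)$, $t_0\le\infty$. Then, with norms taken over $I$,
\[
\|\tilde f(u)\|_{X^2}+\|A_\eb u\|_{X^1}\le C,
\]
and $\|\tilde f(u)\|_{X^3}\le C$ if $f\in C^3$. Moreover, there is $r_*>0$ with the following property. If $\|u(t)-u'(t)\|\le r_*$ on $I$ for some $u'\in\K^{\eb'}$, $\eb'\in[0,1]$, then $u$ coincides on $I$ with an element of $\K^\eb$.
\end{lem}
\begin{proof}
Since $\tilde f$ is bounded, \eqref{G1} bounds $\xi_u$ in $\E$. Then $\Dt\tilde f(u)$ is bounded in $L^2$, so $\xi_{\Dt u}$ is bounded in $\E$. Hence $\Dt^2\tilde f(u)=\tilde f''(u)(\Dt u)^2+\tilde f'(u)\Dt^2u$ is bounded in $L^2$, and $\xi_{\Dt^2u}$ is bounded in $\E$. If $f\in C^3$, this bounds $\Dt^3\tilde f(u)$ in $L^2$, because $H^1\subset L^6$. The bound for $A_\eb u$ follows from \eqref{G2}.

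By \eqref{dg}, $u$ and $u'$ are bounded in $C^\alpha$. By interpolation, $|u-u'|\le1$ on $I$ if $r_*$ is small. So $u$ solves \eqref{eq} on $I$, and it can be continued forward by the semi-group.
\end{proof}

Lemma \ref{le.reg}, the Arzel\`a--Ascoli theorem and the last inequality of Lemma \ref{le.D} allow us to pass to the limit in $u=G_\eb(g-f(u))$. This gives the following compactness property.

\begin{lem}\label{le.comp}
Let $\delta_{\eb_n}\to0$ and $g_n\to g$ in $L^2$, and let $u_n\in\K^{\eb_n}$ correspond to the force $g_n$. Then a subsequence of $u_n$ converges locally uniformly on $\R\times\overline\Omega$ to an element of $\K^0$.
\end{lem}

Next we show that it is enough to compare trajectories in $L^2$.

\begin{lem}\label{le.up}
Let $u^\eb\in\K^\eb$, $u^0\in\K^0$ and $d=\int_{-\infty}^0e^{\sigma t}\|u^\eb(t)-u^0(t)\|\,dt$. Then $\xi_\eb=\xi_{u^\eb}(0)$ and $\xi_0=\xi_{u^0}(0)$ satisfy
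\[
\|\xi_\eb-\xi_0\|_{\E^{-1}}\le C(\de+d),\quad
\|\xi_\eb-\RR\xi_0\|_\E\le C(\de^p+d),\quad
\|\xi_\eb-\T\xi_0\|_\E\le C(\sqrt\eb+d).
\]
\end{lem}
\begin{proof}
Write $u^\eb-u^0=q_1+q_2$, where $q_1=D_\eb(g-f(u^\eb))$ and $q_2=G_0(f(u^0)-f(u^\eb))$. By Lemmas \ref{le.D} and \ref{le.reg} and by \eqref{G1},
\[
\|q_1\|_*\le C\de,\qquad\|\Dt q_1\|_*\le C\de^p,\qquad\|\xi_{q_2}(0)\|_\E\le Cd.
\]
This gives the first estimate and the bound for the second components. The equations yield
\[
A_\eb u^\eb-A_0u^0=-(\Dt^2+\gamma\Dt)q_1+A_0q_2.
\]
At $t=0$ the right-hand side is $O(\de^p+d)$ in $H^{-1}$. Applying $A_\eb^{-1}$ gives the second estimate. The third follows from the second and Theorem \ref{th.ell} with $h=A_0u^0(0)$.
\end{proof}

\section{Order-sharp convergence to the homogenised attractor}\label{s.sharp}
\begin{theorem}\label{th.sharp}
Assume \eqref{H1} and \eqref{H3}. Then $\dist^s_X(\K^\eb,\K^0)\le C\de$ for $\eb\in(0,1]$, and
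\[
\dist^s_{\E^{-1}}(\A^\eb,\A^0)\le C\de,\qquad\dist^s_\E(\A^\eb,\T\A^0)\le C\sqrt\eb,\qquad\dist^s_\E(\A^\eb,\RR\A^0)\le C\de^p.
\]
Moreover, $\dist^s_{(C^\beta(\overline\Omega))^2}(\A^\eb,\A^0)\le C\de^{p\theta}$ for $0\le\beta<\alpha$, where $\theta=\frac{\alpha-\beta}{\alpha+3/2}$.
\end{theorem}

For $u\in\K^\eb$ we introduce the operators
\[
\LL_uv=v+G_0(f'(u)v),\qquad\LL_u^\sharp\psi=\psi+G^*(f'(u)\psi).
\]
Condition \eqref{H3} says that $\LL_u^\sharp$ is injective on $X$ for every $u\in\K^0$.

\begin{lem}\label{le.onto}
Assume \eqref{H3}. There are $\delta_*,C_0>0$ such that, if $\eb\in[0,1]$, $\de\le\delta_*$ and $u\in\K^\eb$, then for each $y\in X$ the equation $\LL_uv=y$ has a solution with $\|v\|_X\le C_0\|y\|_X$.
\end{lem}
\begin{proof}
\emph{Step 1.} We claim that $\|\psi\|_X\le C\|\LL_u^\sharp\psi\|_X$ if $\delta_*$ is small. Otherwise there are $u_n\in\K^{\eb_n}$ with $\delta_{\eb_n}\to0$, and $\psi_n$ with $\|\psi_n\|_X=1$ and $\LL_{u_n}^\sharp\psi_n\to0$. The functions
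\[
\tilde\psi_n=-G^*(f'(u_n)\psi_n)=\psi_n+o(1)
\]
are bounded in $X^1\cap L^\infty(\R;H^1_0)$. After a shift in time, $\|\tilde\psi_n(0)\|\ge\frac12$. Along a subsequence, $\tilde\psi_n\to\psi\ne0$ in $C_{\rm loc}(\R;L^2)$, and $u_n\to u\in\K^0$ by Lemma \ref{le.comp}. Then $\LL_u^\sharp\psi=0$, which contradicts \eqref{H3}.

\emph{Step 2.} We pass from $L^\infty$ to $L^1$ by a localisation in the spirit of \cite{Sj}. Apply Step 1 to $w_s\psi$ and use \eqref{comm} with a small fixed $\mu$. This gives
\begin{equation}\label{wt}
\|w_s\psi\|_X\le C\|w_s\LL_u^\sharp\psi\|_X,\qquad s\in\R,\ \psi\in X.
\end{equation}
Let $\phi\in L^1(\R;L^2)$, $\psi=G^*\phi$ and $y=\phi+f'(u)\psi$. Then $\psi$ is bounded and continuous, and $\LL_u^\sharp\psi=G^*y$. By \eqref{wt},
\[
\|\psi(s)\|\le C\|w_sG^*y\|_X\le C\int_\R e^{-\mu|t-s|}\|y(t)\|\,dt.
\]
Integrating in $s$ gives $\|\psi\|_{L^1(L^2)}\le C\|y\|_{L^1(L^2)}$, and hence $\|\phi\|_{L^1(L^2)}\le C_0\|y\|_{L^1(L^2)}$. So the operator $\phi\mapsto\phi+f'(u)G^*\phi$ is bounded below on $L^1(\R;L^2)$. Its adjoint is $\LL_u$, and the Hahn--Banach theorem completes the proof.
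\end{proof}

We recall Graves' theorem \cite{Gr}. Let $\LL$ be a bounded operator on $X$ such that every $y$ has a preimage of norm at most $C_0\|y\|_X$. Suppose that $\Psi-\LL$ has Lipschitz constant $1/(2C_0)$ on the ball of radius $r$, and that $2C_0\|\Psi(0)\|_X\le r$. Then $\Psi$ has a zero of norm at most $2C_0\|\Psi(0)\|_X$. Indeed, each step $v\mapsto v+v'$ with $\LL v'=-\Psi(v)$ halves the norm of $\Psi$.

\begin{proof}[Proof of Theorem \ref{th.sharp}]
Let $\{\eb_1,\eb_2\}=\{0,\eb\}$ and $u\in\K^{\eb_1}$. We may assume that $\de$ is small, since otherwise the estimates follow from boundedness. By Lemmas \ref{le.D} and \ref{le.reg},
\begin{equation}\label{res}
\|\Phi_{\eb_2}(u)\|_X=\|D_\eb(g-f(u))\|_X\le C\de.
\end{equation}
As $\tilde f'$ is bounded and Lipschitz, $|\tilde f'(u+v)-\tilde f'(u)|\le C|v|^{2/3}$. Thus
\begin{equation}\label{hold}
\|\tilde f'(u+v)-\tilde f'(u)\|_{L^3}\le C\|v\|^{2/3}.
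\end{equation}
The product of functions from $L^3$ and $L^2$ lies in $L^{6/5}\subset H^{-1}$. Writing $G_{\eb_2}=G_0+D_{\eb_2}$ and using \eqref{G1} and Lemma \ref{le.D}, we obtain, for $\|v_1\|_X,\|v_2\|_X\le r$,
\begin{equation}\label{lin}
\|\Phi_{\eb_2}(u+v_1)-\Phi_{\eb_2}(u+v_2)-\LL_u(v_1-v_2)\|_X\le C(r^{2/3}+\de^{1/3})\|v_1-v_2\|_X.
\end{equation}
Fix $r$ small. By Lemma \ref{le.onto}, \eqref{res} and \eqref{lin}, Graves' theorem gives a zero $u'$ of $\Phi_{\eb_2}$ with $\|u'-u\|_X\le C\de$. By Lemma \ref{le.reg}, $u'\in\K^{\eb_2}$. This proves the estimate in $X$, and Lemma \ref{le.up} gives the next three.

In particular, $\xi_u(0)$ and $\xi_{u'}(0)$ are $C\de^p$-close in $(L^2)^2$. They are bounded in $(C^\alpha)^2$ by Lemma \ref{le.reg} and \eqref{dg}. The last estimate follows from $\|w\|_{C^\beta}\le C\|w\|^\theta\|w\|_{C^\alpha}^{1-\theta}$.
\end{proof}

\section{Symmetric estimates without transversality}\label{s.hol}
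The following result is of the type known for regular attractors \cite{BV}. It applies to every $f\in C^2$ satisfying \eqref{H1} and to an open dense set of $g$.

\begin{theorem}\label{th.hol}
Assume \eqref{H1} and \eqref{H2}. There is $\varkappa>0$ such that, for $\eb\in(0,1]$,
\[
\dist^s_{\E^{-1}}(\A^\eb,\A^0)\le C\de^\varkappa,\qquad\dist^s_\E(\A^\eb,\T\A^0)\le C\eb^\varkappa.
\]
\end{theorem}

For a hyperbolic equilibrium $e$, expansion in eigenfunctions shows that $\Dt^2+\gamma\Dt+A_0+f'(e)$ has a Green operator $G_e$ with exponentially decaying kernel. Hence $\LL_e$ is invertible on $X$, with
\begin{equation}\label{inv}
\LL_e^{-1}=I-G_ef'(e).
\end{equation}

\begin{proof}
Let $\{\eb_1,\eb_2\}=\{0,\eb\}$ and $u\in\K^{\eb_1}$, with $\de>0$ small. By Lemma \ref{le.up}, it suffices to find $u'\in\K^{\eb_2}$ with $d=\int_{-\infty}^0e^{\sigma t}\|u'-u\|\,dt\le C\de^\varkappa$.

\emph{Step 1: a long stay near an equilibrium.} Fix a small $\eta>0$. By Lemma \ref{le.comp}, if $\de$ and $\int_n^{n+1}\|\Dt u\|^2dt$ are small enough, then $u$ is $\eta$-close in $L^2$ to a homogenised equilibrium on $[n,n+1]$. By Theorem \ref{th.cs}, this fails for at most $N$ integers $n$, with $N$ independent of $u$ and $\eb$.

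Let $R,s\ge2$. A unit interval meets at most two of the intervals $[-R^{j+1}s,-R^js]$, $0\le j\le2N$. So there are $\tau\in[s,R^{2N}s]$ and an equilibrium $e$ such that $\|u(t)-e\|\le\eta$ on $I=[-R\tau,-\tau]$.

\emph{Step 2: a solution on $(-\infty,-\tau)$.} Let $\tilde u=u$ on $I$ and $\tilde u=e$ elsewhere. Put $y=\mathbf 1_{\{t<-\tau\}}\Phi_{\eb_2}(\tilde u)$. By \eqref{res} and \eqref{G1},
\[
\|y\|_X\le C(\eta+\de),\qquad\|y(t)\|\le C\de+C\mathbf 1_I(t)e^{-\sigma(t+R\tau)}.
\]
By \eqref{inv}, \eqref{lin} at $e$, and Graves' theorem, there is $v$ with $\|v\|_X\le C(\eta+\de)$ and
\[
\Phi_{\eb_2}(\tilde u+v)-\Phi_{\eb_2}(\tilde u)=-y.
\]
Thus $\Phi_{\eb_2}(\tilde u+v)=0$ for $t<-\tau$. By Lemma \ref{le.reg}, $\tilde u+v$ coincides there with some $u'\in\K^{\eb_2}$.

The equation for $v$ reads $v+G_{\eb_2}(\tilde Vv)=-y$, where $\tilde V=\int_0^1\tilde f'(\tilde u+rv)\,dr$. By \eqref{hold} and Lemma \ref{le.D}, the operator on the left is close in norm to $\LL_e$, so it has a uniformly bounded inverse. As in \eqref{wt}, for a small fixed $\mu$,
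\[
\|w_{-\tau}v\|_X\le C\|w_{-\tau}y\|_X\le C\kappa,\qquad\kappa:=\de+e^{-\mu(R-1)\tau}.
\]
Consequently $\|u'(t)-u(t)\|\le C\kappa e^{-\mu(t+\tau)}$ for $t<-\tau$.

\emph{Step 3.} We have $u'-u=G_{\eb_2}(f(u)-f(u'))-\Phi_{\eb_2}(u)$. By \eqref{G1}, \eqref{res} and Gronwall's inequality, $\|u'(t)-u(t)\|\le C\kappa e^{K(t+\tau)}$ for $t\ge-\tau$, with $K\ge1$ independent of $R$. Hence $d\le C\kappa e^{K\tau}$. Choose $R$ with $\mu(R-1)\ge K+1$, and set $\varkappa=(2KR^{2N})^{-1}$ and $s=\varkappa\ln(1/\de)$. Then $d\le C(\de e^{K\tau}+e^{-\tau})\le C\de^\varkappa$.
\end{proof}

\section{Genericity of transversality with respect to the force}\label{s.gen}
\begin{theorem}\label{th.gen}
Assume \eqref{H1} and let $f$ be real analytic. Then \eqref{H3} holds for an open dense set of $g\in L^2(\Omega)$.
\end{theorem}

The set in question is open, by the compactness argument in Step 1 of Lemma \ref{le.onto} with $\eb_n=0$ and $g_n\to g$. If $f$ is affine, then $f(s)=cs$ with $c\ge0$, and \eqref{H3} always holds. Otherwise $f''$ is \emph{non-constant}, because a quadratic polynomial violates $f(s)s\ge-K_1$. We assume this from now on.

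It suffices to show that \eqref{H3} fails only on a meagre subset of $\G=H^{10}(\Omega)$. In this section $A=A_0$, $G=G_0$ and $\D=H^2\cap H^1_0$, which is an algebra. We shall use the unique continuation property: an eigenfunction of $A+f'(e)$ cannot vanish on a non-empty open set.

\subsection{Non-resonant equilibria}
For $e\in H^{12}\cap H^1_0$, let $\Lambda_1(e)\le\Lambda_2(e)\le\dots$ be the eigenvalues of $A+f'(e)$. We call $e$ \emph{non-resonant} if no $\Lambda_j$ equals $0$ or $\gamma^2/4$, and if
\begin{equation}\label{nr}
\lambda,\rho>0,\quad\lambda^2+\gamma\lambda+\Lambda_k=0,\quad\rho^2-\gamma\rho+\Lambda_j=0\qquad\Longrightarrow\qquad\rho/\lambda\notin\mathbb Q.
\end{equation}

\begin{lem}\label{le.nr}
For $g$ in a residual set $\G_0\subset\G$, all equilibria are non-resonant.
\end{lem}
\begin{proof}
The map $e\mapsto Ae+f(e)$ from $H^{12}\cap H^1_0$ to $\G$ is smooth and Fredholm of index zero. Its critical values form a meagre set \cite{Sm}, and near any regular point it is a diffeomorphism. It therefore suffices to show that the resonant $e$ form a meagre set.

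A resonant $e$ satisfies one of countably many relations, each defining a locally closed set. Either $\Lambda_j$ equals a given constant, or $\Lambda_k<0$ and $\Lambda_j=q\lambda(\gamma-q\lambda)$. Here $q>0$ is rational and $\lambda=\lambda(\Lambda_k)$ is the positive root in \eqref{nr}.

Suppose that one relation holds on a non-empty open set $U$. Multiplicities are upper semi-continuous, so after shrinking $U$ we may assume that those of $\Lambda_j$ and $\Lambda_k$ are constant, and that $0\notin U$. Then $f''(e)\not\equiv0$ for $e\in U$, since the range of $e$ is a non-degenerate interval. Both eigenvalues are smooth on $U$, and
\[
d\Lambda_i(e)w=\int_\Omega f''(e)\varphi_i^2w\,dx,\qquad i=j,k,
\]
for any normalised real eigenfunction $\varphi_i$. By unique continuation $d\Lambda_i\ne0$, which excludes the first type of relation.

Differentiating a relation of the second type gives $\varphi_j^2=c\varphi_k^2$ on the set $\{f''(e)\ne0\}$. So $\varphi_j$ and $\varphi_k$ are proportional and non-zero on some ball, and $\Lambda_j=\Lambda_k$ on $U$. Then $q\lambda(\gamma-q\lambda)=-\lambda^2-\gamma\lambda$, that is, $(q-1)\lambda=\gamma$. Hence $\Lambda_k$ is constant on $U$, a contradiction.
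\end{proof}

\subsection{The functional setting}
Let $Y$ be the space of continuous functions $\R\to\D$ that have limits at $\pm\infty$, and let $Y_1=L^1(\R;\D)$. Both are separable Banach spaces. Since $G$ and $G^*$ commute with $A$, the operators $G$, $\Dt G$ are bounded on $Y$, and $G^*$, $\Dt G^*$ are bounded on $Y_1$.

Analyticity in time of complete trajectories goes back to Hale and Raugel \cite{HR}. We include a short proof in the next lemma.

\begin{lem}\label{le.set}
Let $g\in\G_0$, let $u\in\K^0$ have limits $e_\pm$, and let $\psi\in X$ satisfy $\LL_u^\sharp\psi=0$. Then:
\begin{enumerate}
\item $u\in Y$, and $t\mapsto u(t,x)$ is real analytic for every $x$;
\item all time derivatives of $u$ and $\psi$ are bounded in $H^{12}$, and $\Dt^j(u-e_\pm)$ and $\Dt^j\psi$ decay exponentially in $H^{11}$ as $t\to\pm\infty$, for all $j\ge0$;
\item $\LL_u$ is Fredholm on $Y$, and $\LL_u^\sharp$ is Fredholm on $Y_1$.
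\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{le.reg}, $u\in C(\R;\D)$ and $\Dt^3u\in X$. Interpolation shows that $\Dt^2u\to0$ in $L^2$, so the equation gives $u\to e_\pm$ in $\D$. Thus $u\in Y$. The curve $U(s)=u(\cdot+s)$ solves the ordinary differential equation
\[
U'=-\Dt Gf(U)\quad\text{in }Y.
\]
Its right-hand side is analytic, because $\D$ is an algebra embedded in $C(\overline\Omega)$. Hence $U$ is analytic, and $\Dt^ju\in Y$ for all $j$.

(2) From $\psi=-G^*(f'(u)\psi)$ we get $\psi\in X^k$ for all $k$, by induction. Elliptic regularity, applied to the equations differentiated in time, gives the bounds in $H^{12}$. Interpolation gives the decay of $u-e_\pm$ and its derivatives. Lemma \ref{le.as}, applied at $-\infty$ and, after reversing time, at $+\infty$, shows that $\psi$ decays exponentially in $H^2$. Interpolating again completes the proof of (2).

(3) The operators $\LL_{e_\pm}$ are invertible on $Y$ by \eqref{inv}. The operator $G$ gains one derivative in $t$ and in $x$. So $Gb$ is compact whenever the multiplier $b(t)$ tends to zero as $|t|\to\infty$.

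Let $\vartheta_++\vartheta_-=1$ be a smooth partition of unity on $\R$, with $\vartheta_\pm=1$ near $\pm\infty$. Then $G\vartheta_\pm(f'(u)-f'(e_\pm))$ is compact, and so is
\[
\vartheta_\pm G-G\vartheta_\pm=G(2\vartheta_\pm'\Dt+\vartheta_\pm''+\gamma\vartheta_\pm')G.
\]
Hence $\sum_\pm\vartheta_\pm\LL_{e_\pm}^{-1}$ and $\sum_\pm\LL_{e_\pm}^{-1}\vartheta_\pm$ are right and left inverses of $\LL_u$ modulo compact operators. The same argument applies to $\LL_u^\sharp$ on $Y_1$.
\end{proof}

Consider the smooth map $\F:Y\times Y_1\times\G\to Y\times Y_1$ given by
\[
\F(u,\psi,g)=\big(u-G(g-f(u)),\ \psi+G^*(f'(u)\psi)\big),
\]
and let $Z=\{\F=0,\ \psi\ne0,\ g\in\G_0\}$. By Lemma \ref{le.set}, the projection of $Z$ to $\G$ contains every $g\in\G_0$ for which \eqref{H3} fails. At a point of $Z$ we write
\[
V=f'(u),\quad W=f''(u)\psi,\quad L=\Dt^2+\gamma\Dt+A+V,\quad L^*=\Dt^2-\gamma\Dt+A+V.
\]
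The derivative of $\F$ in $(u,\psi)$ is
\[
\mathcal B(v,\phi)=\big(\LL_uv,\ \LL_u^\sharp\phi+G^*(Wv)\big).
\]
It is triangular, and hence Fredholm. On regular functions it equals $\big(GLv,\ G^*(L^*\phi+Wv)\big)$.

Suppose, for contradiction, that the projection of $Z$ is not meagre. Lemma \ref{le.sard} then provides a non-empty set $Z'\subset Z$ with the following property.
\begin{itemize}
\item[(P)] For each $z\in Z'$ and $h\in\G$ there is $(v,\phi)\in Y\times Y_1$ such that $dF(z)(v,\phi,h)=0$ for every smooth map $F$ vanishing on $Z'$.
\end{itemize}
Taking $F=\F$ shows that $\mathcal B(v,\phi)=(Gh,0)$.

\subsection{Orthogonality relations}
Let $\I$ be the linear space of all $Q\in C^\infty(\R)$ such that
\[
\int_\R Q(u(t,x))\psi(t,x)\,dt=0\qquad\text{for all }x\in\Omega\text{ and }(u,\psi,g)\in Z'.
\]

\begin{lem}\label{le.alg}
The space $\I$ contains $1$. If $Q\in\I$, then $Q'\in\I$ and $f''Q\in\I$.
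\end{lem}
\begin{proof}
Fix $(u,\psi,g)\in Z'$. Pair the equation $\LL_uv=Gh$ with $V\psi$ over $\R\times\Omega$, and use $G^*(V\psi)=-\psi$. This gives $\iint h\psi\,dx\,dt=0$ for all $h\in\G$. Hence $1\in\I$.

Let $Q\in\I$. The map $(u,\psi,g)\mapsto\int Q(u)\psi\,dt\in L^2(\Omega)$ is smooth and vanishes on $Z'$. So the pairs $(v,\phi)$ from (P) satisfy
\[
\Theta(v,\phi):=\int_\R\big(Q'(u)\psi v+Q(u)\phi\big)dt=0.
\]
By linearity we may also use complex $h$.

\emph{Step 1: oscillating forces.} Fix $\ell\in\R^3$ with $a^h\ell\cdot\ell=1$, and put $E_n=e^{in\ell\cdot x}$ and $\partial=a^h\ell\cdot\nabla$. Then
\[
L(E_nb)=E_n(n^2-2in\partial+L)b,
\]
and the same holds for $L^*$. Take $v_0\in C_0^\infty(\Omega)$ and $h_n=A(E_nv_0)$. Define $v_1=\phi_0=\phi_1=0$, $v_2=-Vv_0$, and
\[
v_j=2i\partial v_{j-1}-Lv_{j-2}\quad(3\le j\le7),\qquad
\phi_j=2i\partial\phi_{j-1}-L^*\phi_{j-2}-Wv_{j-2}\quad(2\le j\le7).
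\]
In particular, $\phi_2=-Wv_0$, $v_3=2i\partial v_2$ and $\phi_3=2i\partial\phi_2$. Set
\[
v^n=E_n\sum_{j=0}^7n^{-j}v_j,\qquad\phi^n=E_n\sum_{j=0}^7n^{-j}\phi_j.
\]
By construction, $Lv^n-h_n$ and $L^*\phi^n+Wv^n$ equal $n^{-6}E_n$ times amplitudes with compact support in $\Omega$. These amplitudes involve at most seven space derivatives of $V$ and $W$. By Lemma \ref{le.set}(2), they are bounded in $Y$ and $Y_1$ respectively. Multiplication by $E_n$ costs a factor $n^2$ in $H^2$, so
\[
\mathcal B(v^n,\phi^n)=(Gh_n,0)+O(n^{-4})\quad\text{in }Y\times Y_1.
\]

\emph{Step 2: removing the kernel.} Since $\mathcal B$ is Fredholm, $(v^n,\phi^n)$ differs from the pair that (P) assigns to $h_n$ by an element of $\ker\mathcal B$ plus $O(n^{-4})$. Therefore $\Theta(v^n,\phi^n)$ is within $O(n^{-4})$ of the finite-dimensional space $\mathcal N=\Theta(\ker\mathcal B)\subset L^2(\Omega)$. On the other hand,
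\[
\Theta(v^n,\phi^n)=E_n(b_0+n^{-2}b_2+n^{-3}b_3)+O(n^{-4}),\qquad b_j=\Theta(v_j,\phi_j).
\]
For $b\in L^2$ we have $E_nb\rightharpoonup0$, so the distance from $E_nb$ to $\mathcal N$ tends to $\|b\|$. It follows in turn that $b_0=0$, $b_2=0$ and $b_3=0$.

\emph{Step 3: the coefficients.} Put $m=\int(Q'(u)\psi V+Q(u)W)\,dt$. Using $\psi\,\partial V=W\partial u$, we compute
\[
b_0=v_0\int Q'(u)\psi\,dt,\qquad b_2=-v_0m,\qquad b_3=-2i\,m\,\partial v_0-2i\,v_0\,\partial\!\int Q(u)W\,dt.
\]
As $v_0$ is arbitrary, we get $\int Q'(u)\psi\,dt=0$, $m=0$ and $\partial\int Q(u)W\,dt=0$. The function $\int Q(u)W\,dt$ lies in $H^1_0(\Omega)$ and has a vanishing directional derivative, so it is zero. Since the point of $Z'$ was arbitrary, $Q'\in\I$ and $f''Q\in\I$.
\end{proof}

The functions $b$ with $b\I\subset\I$ form an algebra that contains $f''$. This algebra is closed under differentiation, because $b'Q=(bQ)'-bQ'$. Hence every polynomial in $f^{(k)}$, $k\ge2$, belongs to $\I$. By the Weierstrass theorem, at every point of $Z'$,
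\begin{equation}\label{orth}
\int_\R H\big(f^{(k)}(u(t,x))\big)\psi(t,x)\,dt=0,\qquad H\in C(\R),\quad k\ge2,\quad x\in\Omega.
\end{equation}

\subsection{Proof of Theorem \ref{th.gen}}
Fix $(u,\psi,g)\in Z'$. The equilibria are hyperbolic and $\psi\ne0$, so $u$ is not constant and $e_+\ne e_-$.

There is $k\ge2$ for which the open set $\omega=\{x:f^{(k)}(e_+(x))\ne f^{(k)}(e_-(x))\}$ is non-empty. Indeed, otherwise analyticity would make every value of $e_+-e_-$ a period of $f''$. These values fill a non-degenerate interval, so $f''$ would be constant.

Apply Lemma \ref{le.as} at $e_-$ to $u-e_-$ and to $\psi$. Roots of $\zeta^2+\gamma\zeta+\Lambda=0$ with positive real part are real. Hence, uniformly in $x$ as $t\to-\infty$,
\[
u-e_-=e^{\lambda t}(\varphi+o(1)),\qquad\psi=\sum_{\re\zeta=\rho}e^{\zeta t}\chi_\zeta+o(e^{\rho t}),
\]
where $\lambda,\rho>0$ and $\varphi\ne0$. Choose $\zeta_0$ with $\chi_{\zeta_0}\ne0$. Both $\varphi$ and $\chi_{\zeta_0}$ are eigenfunctions of $A+f'(e_-)$, with eigenvalues $-\lambda^2-\gamma\lambda$ and $-\zeta_0^2+\gamma\zeta_0$. By unique continuation, there is $x\in\omega$ with $\varphi(x)\chi_{\zeta_0}(x)\ne0$. For this $x$, set
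\[
y(t)=f^{(k)}(u(t,x))-f^{(k)}(e_-(x)).
\]
This function is analytic and has a non-zero limit at $+\infty$. Since $f^{(k)}$ is analytic and non-constant, $y(t)=ce^{l\lambda t}(1+o(1))$ as $t\to-\infty$, with $c\ne0$ and an integer $l\ge1$. So $y$ has finitely many zeros, all of finite order.

Let $\vartheta$ be a smooth function that equals $1$ near $-\infty$ and is supported to the left of these zeros. Define
\[
J_1(s)=\int_\R\vartheta(t)|y(t)|^s\psi(t,x)\,dt,\qquad J_2(s)=\int_\R(1-\vartheta(t))|y(t)|^s\psi(t,x)\,dt.
\]
By \eqref{orth}, $J_1+J_2=0$ for $\re s>0$.

Near a zero $t_i$ of order $d_i$, the integrand of $J_2$ is $|t-t_i|^{d_is}$ times a function that is smooth in $t$ and entire in $s$. By Taylor expansion, $J_2$ extends meromorphically to $\mathbb C$, with poles only at negative rational numbers.

The function $J_1$ is holomorphic for $\re s>-\rho/(l\lambda)$, so $J_1=-J_2$ in this half-plane. Put $s_0=-\zeta_0/(l\lambda)$. For $s=s_0+\eta/(l\lambda)$ with $0<\eta\le1$, the integrand of $J_1$ is
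\[
|c|^se^{\eta t}\Big(\sum_{\re\zeta=\rho}e^{(\zeta-\zeta_0)t}\chi_\zeta(x)+o(1)\Big)\qquad\text{as }t\to-\infty,
\]
uniformly in $\eta$. The series converges uniformly, and the exponents $\zeta-\zeta_0$ are purely imaginary. Therefore
\[
\lim_{\eta\downarrow0}\eta\,J_1\big(s_0+\eta/(l\lambda)\big)=|c|^{s_0}\chi_{\zeta_0}(x)\ne0.
\]
So $s_0$ is a pole of $J_2$. It follows that $\zeta_0=\rho$ is real and $\rho/\lambda\in\mathbb Q$, contrary to \eqref{nr}.

Hence the projection of $Z$ is meagre, and \eqref{H3} holds on a residual subset of $\G$. Such a subset is dense in $L^2(\Omega)$. \qed

\section{Optimality of the rate}\label{s.low}
\begin{theorem}\label{th.low}
Assume \eqref{H1}, $g\ne0$, and that not all $N_i$ vanish. Then there is $c>0$ such that, for small $\eb$,
\[
\dist_{\E^{-1}}(\A^\eb,\A^0)\ge c\,\eb,\qquad\dist_{\E^{-1}}(\A^0,\A^\eb)\ge c\,\eb.
\]
\end{theorem}
\begin{proof}
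We first prove the following claim, for a sequence $\eb\to0$. If $A_\eb v_\eb$ and $A_0w_\eb$ are bounded in $L^2$ and $\|v_\eb-w_\eb\|=o(\eb)$, then $w_\eb\to0$ in $L^2$.

The functions $w_\eb$ and $\tilde w_\eb=A_0^{-1}A_\eb v_\eb$ are bounded in $H^2$, and their difference tends to zero in $L^2$. Along a subsequence, both converge in $H^1_0$ to some $w$. By Theorem \ref{th.ell},
\[
\nabla(v_\eb-w_\eb)=\sum_j(\nabla N_j)(\tfrac x\eb)\,\partial_{x_j}\tilde w_\eb+o(1)\quad\text{in }L^2.
\]
Since $N_i$ is bounded and has mean zero, $N_i=\di b_i$ for a bounded periodic field $b_i$. For $\phi\in C_0^\infty(\Omega)$,
\[
\frac1\eb\int_\Omega(v_\eb-w_\eb)N_i(\tfrac x\eb)\phi\,dx=-\int_\Omega b_i(\tfrac x\eb)\cdot\nabla\big((v_\eb-w_\eb)\phi\big)dx\longrightarrow\sum_j\langle N_iN_j\rangle\int_\Omega\phi\,\partial_{x_j}w\,dx.
\]
The left-hand side tends to zero, and the matrix $\langle N_iN_j\rangle$ is non-zero. So a directional derivative of $w\in H^1_0$ vanishes, and $w=0$. The claim follows.

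Each problem \eqref{eq} has an equilibrium $e_\eb$, for instance a minimiser of the energy. Suppose that the first inequality fails. Along a sequence, the claim applies with $v_\eb=e_\eb$ and with $w_\eb$ the first component of a nearest point of $\A^0$. Thus $e_\eb\to0$. But then $e_\eb=A_\eb^{-1}(g-f(e_\eb))\to A_0^{-1}g\ne0$, a contradiction.

If the second inequality fails, the claim applies with $w_\eb=e_0$. It gives $e_0=0$, and hence $g=0$, again a contradiction.
\end{proof}

\appendix
\section{A variant of the Sard--Smale theorem}
We use Smale's theorem \cite{Sm}: the critical values of a $C^\infty$ Fredholm map between second countable Banach manifolds form a meagre set. The next lemma extracts information when the derivative with respect to the parameter need not be surjective. For a related use of higher-order information in transversality theory, see \cite{We}.

\begin{lem}\label{le.sard}
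Let $\mathcal X,\mathcal Y,\G$ be separable Banach spaces, let $\F:\mathcal X\times\G\to\mathcal Y$ be smooth, and let $\pi$ be the projection onto $\G$. Let $Z\subset\F^{-1}(0)$. Suppose that $D_x\F$ is Fredholm at each point of $Z$ and that $\pi(Z)$ is not meagre.

Then there is a non-empty $Z'\subset Z$ with the following property. For each $z\in Z'$ and $h\in\G$ there is $v\in\mathcal X$ such that $dF(z)(v,h)=0$ for every smooth Banach-valued map $F$ on $\mathcal X\times\G$ that vanishes on $Z'$.
\end{lem}
\begin{proof}
Remove from $Z$ all relatively open subsets with meagre projection. By the Lindel\"of property, their union has meagre projection. So the remaining set $Z_1$ is non-empty, and each non-empty relatively open subset of $Z_1$ has non-meagre projection.

Call a pair $(Z',\mathcal M)$ admissible if $Z'$ is a non-empty relatively open subset of $Z_1$, $\mathcal M$ is a smooth submanifold containing $Z'$, and $\pi|_{\mathcal M}$ is Fredholm of constant index. Such pairs exist. Indeed, take $z\in Z_1$ and a bounded projection $\Pi$ onto the range of $D_x\F(z)$, and let $\mathcal M$ be a small neighbourhood of $z$ in $\{\Pi\F=0\}$.

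Since $\pi(Z')$ is not meagre, Smale's theorem shows that $\pi|_{\mathcal M}$ is a submersion at some point of $Z'$. In particular its index is non-negative. Choose an admissible pair of least index, and shrink it so that $\pi|_{\mathcal M}$ is a submersion everywhere.

Let a smooth real function $F$ vanish on $Z'$. If $dF(z)$ did not vanish on $T_z\mathcal M$ for some $z\in Z'$, then near $z$ the hypersurface $\mathcal M\cap\{F=0\}$ would give an admissible pair of smaller index. So $dF(z)=0$ on $T_z\mathcal M$ for all $z\in Z'$. Composing with linear functionals extends this to Banach-valued $F$. It remains to choose $v$ with $(v,h)\in T_z\mathcal M$.
\end{proof}

\section{Asymptotics near an equilibrium}
The following is a standard statement of Levinson type.

\begin{lem}\label{le.as}
Let $e\in\D$, and suppose that $0$ and $\gamma^2/4$ are not eigenvalues of $B=A_0+f'(e)$. Let $z\not\equiv0$ solve
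\[
\Dt^2z\pm\gamma\Dt z+Bz=b(t)z,\qquad t\le0,
\]
where $\|b(t)\|_{H^2}\le Ce^{ct}$ with $c>0$, and $\xi_z$ is continuous and bounded in $\D\times H^1_0$. Then there is $\rho>0$ such that
\[
z(t)=\sum_{\re\zeta=\rho}e^{\zeta t}\chi_\zeta+o(e^{\rho t})\quad\text{in $H^2$ as }t\to-\infty.
\]
Here $(B+\zeta^2\pm\gamma\zeta)\chi_\zeta=0$, the $\chi_\zeta$ are not all zero, and $\sum e^{(\zeta-\rho)t}\chi_\zeta$ converges in $H^2$ uniformly in $t$.
\end{lem}
\begin{proof}
Let $S(t)$ be the group generated in $\D\times H^1_0$ by the equation with $b=0$. Expand in eigenfunctions of $B$. The finitely many eigenvalues below $\gamma^2/4$ give distinct real non-zero exponents. All the others give exponents with real part $\mp\gamma/2$. So the space splits into invariant subspaces $E_r$, indexed by a finite set $\Sigma\subset\R\setminus\{0\}$, on which $e^{-rt}S(t)$ is unitary in an equivalent norm.

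Let $\rho\ge0$ be the supremum of all $r$ with $\xi_z(t)=O(e^{rt})$ as $t\to-\infty$. It is finite, because Gronwall's inequality gives $\|\xi_z(t)\|\ge c'e^{-K|t|}$ with $c'>0$. Choose $\rho'\in(\rho,\rho+c)$ such that $(\rho,\rho']\cap\Sigma=\emptyset$. Then $bz=O(e^{\rho't})$ in $H^1_0$.

Use Duhamel's formula, integrating from $-\infty$ on $E_r$ for $r\le\rho$ and from $0$ for $r>\rho'$. This gives
\[
\xi_z(t)=\sum_{r\in\Sigma}S(t)\xi_r+O(e^{\rho't}),\qquad\xi_r\in E_r.
\]
By the definition of $\rho$, we have $\xi_r=0$ for $r<\rho$. The terms with $r>\rho$ are $O(e^{\rho't})$. Since $\xi_z$ is not $O(e^{\rho't})$, it follows that $\rho\in\Sigma$ and $\xi_\rho\ne0$. In particular $\rho>0$. The eigenfunction expansion of $S(t)\xi_\rho$ gives the stated formula.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACT} J. M. Arrieta, A. N. Carvalho and C. R. Takaessu Jr, \emph{Shadowing for infinite dimensional dynamical systems}, arXiv:2502.08315.
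\bibitem{AS} J. M. Arrieta and E. Santamar\'ia, \emph{Distance of attractors for thin domains}, arXiv:1704.05352.
\bibitem{BV} A. V. Babin and M. I. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, 1992.
\bibitem{BP} P. Brunovsk\'y and P. Pol\'a\v cik, \emph{The Morse--Smale structure of a generic reaction-diffusion equation in higher space dimension}, J. Differential Equations 135 (1997), 129--181.
\bibitem{BR} P. Brunovsk\'y and G. Raugel, \emph{Genericity of the Morse--Smale property for damped wave equations}, J. Dynam. Differential Equations 15 (2003), 571--658.
\bibitem{CS} S. Cooper and A. Savostianov, \emph{Homogenisation with error estimates of attractors for damped semi-linear anisotropic wave equations}, Adv. Nonlinear Anal. 9 (2020), 745--787. Theorem numbers refer to arXiv:1804.09947.
\bibitem{Gr} L. M. Graves, \emph{Some mapping theorems}, Duke Math. J. 17 (1950), 111--114.
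\bibitem{HR} J. K. Hale and G. Raugel, \emph{Regularity, determining modes and Galerkin methods}, J. Math. Pures Appl. 82 (2003), 1075--1136.
\bibitem{Jo} R. Joly, \emph{Generic transversality property for a class of wave equations with variable damping}, J. Math. Pures Appl. 84 (2005), 1015--1066.
\bibitem{PT} S. Yu. Pilyugin and S. Tikhomirov, \emph{Lipschitz shadowing implies structural stability}, Nonlinearity 23 (2010), 2509--2515.
\bibitem{Po} P. Pol\'a\v cik, \emph{Persistent saddle connections in a class of reaction-diffusion equations}, J. Differential Equations 156 (1999), 182--210.
\bibitem{Sj} J. Sj\"ostrand, \emph{Wiener type algebras of pseudodifferential operators}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles, \'Ecole Polytechnique, 1994--1995.
\bibitem{Sm} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.
\bibitem{We} C. Wendl, \emph{Transversality and super-rigidity for multiply covered holomorphic curves}, Ann. of Math. 198 (2023), 93--230.
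\bibitem{ZP} V. V. Zhikov and S. E. Pastukhova, \emph{Operator estimates in homogenization theory}, Russian Math. Surveys 71 (2016), 417--511.
\end{thebibliography}
\end{document}
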